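\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks[1]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Weak limits of a Yamabe-type flow:\\ the sharp dimension and an analytic counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-2em}

\begin{abstract}
We determine the dimensions in which every trajectory of the normalized
Yamabe-type flow with a coercive potential on a closed manifold has a weak
limit. For $3\le n\le5$, each trajectory either converges smoothly or tends
weakly to zero, whatever the potential and the initial energy. For every
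$n\ge6$ we construct a smooth potential on the round sphere and a trajectory
whose weak limits fill a circle of stationary solutions and whose
concentration point does not converge. For $n\ge14$ the weak limit can fail
to exist even for a polynomial potential: two bubbles with convergent centers
keep the stationary part oscillating forever. Thus Simon's uniqueness theorem
for analytic gradient flows does not extend to weak limits in the presence of
bubbling.
\end{abstract}

\section{Introduction}\label{introduction}

This paper is about those trajectories of the Yamabe-type flow of Ma
\cite{Ma23} which do not converge smoothly. Chen and Ma \cite{CM26} have
characterized, in dimensions $n\ge4$, the potentials for which there are no
such trajectories. For every other potential some trajectories form bubbles,
and one would like to know whether they still have a limit.

Throughout, $(M^n,g)$ is a closed connected smooth Riemannian manifold,
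$n\ge3$, with scalar curvature $R_g$, and $\Psi\in C^\infty(M)$. Put
$$
p=\frac{n+2}{n-2},\qquad c_n=\frac{4(n-1)}{n-2},\qquad
L_\Psi=-c_n\Delta_g+\Psi .
$$
We call $\Psi$ \emph{coercive} if the first eigenvalue of $L_\Psi$ is
positive. This is equivalent to positivity of the generalized Yamabe constant.
The flow is
\begin{equation}\label{flow}
u_t=-u^{1-p}L_\Psi u+r(t)u,\qquad r(t)=\int_M uL_\Psi u\,dv_g .
\end{equation}
A \emph{trajectory} is a solution with a positive smooth initial value
satisfying $\int_Mu^{p+1}\,dv_g=1$. For coercive $\Psi$ it is global, and
$r(t)$ decreases to a limit $r_\infty>0$. Every sequence of times tending to
infinity has a subsequence along which $u$ splits into a nonnegative solution
of
\begin{equation}\label{stationary}
L_\Psi u_\infty=r_\infty u_\infty^p ,
\end{equation}
finitely many bubbles, and a remainder that tends to zero in $H^1(M)$. The
stationary part $u_\infty$ is the weak limit along the subsequence.

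Our question is whether $u_\infty$ is independent of the sequence, that is,
whether $u(t)$ converges weakly as $t\to\infty$. Any soliton resolution with a
fixed stationary part requires this. There is reason to expect it, because the
energy is real analytic near each positive function, even when $g$ and $\Psi$
are only smooth. In the absence of bubbles, Simon's method \cite{Sim83}
therefore gives convergence. We show that the answer is affirmative for all
data exactly when $n\le5$. Let $Y$ denote the Yamabe constant of the round
sphere.

\begin{theorem}\label{main-low}
Suppose $3\le n\le5$ and $\Psi$ is coercive. Every trajectory of \eqref{flow}
satisfies one of the following alternatives.
\begin{enumerate}
\item It converges in every $C^m(M)$ to a positive solution of
\eqref{stationary}.
\item It converges weakly to zero in $H^1(M)$. In this case
$r_\infty=k^{2/n}Y$ for an integer $k\ge1$, and exactly $k$ bubbles form along
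every sequence of times tending to infinity.
\end{enumerate}
\end{theorem}

In the next two statements $M$ is the unit sphere $S^n\subset\mathbb R^{n+1}$.
We write $U_{\epsilon,y}$ for the standard bubble of scale $\epsilon$ and
center $y$. The potential is invariant under a circle of rotations, and $v_z$,
$z\in\mathbb R/2\pi\mathbb Z$, are the rotates of one positive solution of
$L_\Psi v=c_nv^p$. They are pairwise distinct. The letter $\lambda$ denotes a
positive constant, and all parameters depend continuously on $t$.

\begin{theorem}\label{main-smooth}
For every $n\ge6$ there are a smooth coercive potential on $S^n$ and a
trajectory of \eqref{flow} such that, as $t\to\infty$,
$$
\bigl\|u(t)-\lambda\bigl(v_{z(t)}+U_{\epsilon(t),y(t)}\bigr)\bigr\|_{H^1}
\longrightarrow0,\qquad
\epsilon(t)\longrightarrow0,\qquad z(t)\longrightarrow+\infty ,
$$
and $y(t)$ has no limit. In particular, the weak limits of this trajectory
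form a circle. If $n\ge7$, then $\Psi$ can be taken arbitrarily close to $R_g$
in $C^\infty$.
\end{theorem}

This potential vanishes to infinite order relative to a reference potential,
as is usual in examples of nonconvergent gradient flows. Such examples are
normally excluded by analyticity. Our main result is that analyticity does not
help here.

\begin{theorem}\label{main-analytic}
For every $n\ge14$ there are a coercive potential on $S^n$ which is the
restriction of a polynomial, and a trajectory of \eqref{flow}, such that
$$
\bigl\|u(t)-\lambda\bigl(v_{z(t)}+U_{\epsilon_+(t),y_+(t)}
+U_{\epsilon_-(t),y_-(t)}\bigr)\bigr\|_{H^1}\longrightarrow0,\qquad
\epsilon_\pm(t)\asymp t^{-2/n}.
$$
The centers $y_\pm(t)$ converge to two distinct points, while
$$
-\frac\pi2\le\liminf_{t\to\infty}z(t)<\limsup_{t\to\infty}z(t)\le\frac\pi2 .
$$
In particular, $u(t)$ has no weak limit. The measures $u(t)^{p+1}dv_g$ do not
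converge even modulo isometries of $S^n$.
\end{theorem}

A conformal change makes the potential constant and gives the following
statement about critical fast diffusion.

\begin{corollary}\label{main-diffusion}
For $n\ge14$ there are a real analytic metric $\tilde g$ on $S^n$ and a
positive smooth solution of
$\partial_\tau(\varphi^p)=\Delta_{\tilde g}\varphi-\varphi$ on
$S^n\times[0,T)$ such that $(T-\tau)^{-1/(p-1)}\varphi(\tau)$ is bounded in
$H^1$ and has no limit in the sense of distributions as $\tau\uparrow T$.
\end{corollary}

The dimension enters through two terms of the energy. A bubble of scale
$\epsilon$ on a positive stationary part lowers the energy by a multiple of
$\epsilon^{(n-2)/2}$. The potential contributes at most $C\epsilon$,
$C\epsilon^2\log(1/\epsilon)$ and $C\epsilon^2$ for $n=3$, $n=4$ and $n\ge5$,
respectively. For $n\le5$ the first term dominates and yields a gradient
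inequality. For $n\ge6$ the two can balance. The bubble then shrinks so slowly
that the force it exerts on the stationary part is not integrable in time. In
Theorem~\ref{main-smooth} one such bubble follows a spiral and drags the
stationary part along.

The mechanism of Theorem~\ref{main-analytic} is different. To leading order,
the parameters follow a gradient flow for a metric comparable to
$dz^2+\sum_i\epsilon_i^{-2}(d\epsilon_i^2+|dy_i|^2)$. A wider bubble therefore
moves more easily. Each of the two bubbles attracts the maximum of $v_z$. The
one nearer to the maximum becomes wider, travels faster towards a zero of
$\Psi-R_g$, and for that reason shrinks faster. Eventually it loses its hold on
the stationary part, which swings over to the other bubble. The angle $z$ and
the ratio of the distances of the bubbles to their destinations obey a system
of FitzHugh--Nagumo type \cite{Fit61} whose only equilibrium is repelling. We
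do not know whether analytic examples exist for $6\le n\le13$.

For $\Psi=R_g$, convergence of \eqref{flow} is due to Ye \cite{Ye94} and
Brendle \cite{Bre05,Bre07}, given the positive mass theorem. Chen and Ma
\cite{CM26} proved for $n\ge4$ that all trajectories converge smoothly if and
only if $\Psi\le R_g$. The bubbling trajectories of Kim and Musso \cite{KM24}
and of \cite{CM26} have zero weak limit and convergent centers. Our proof of
Theorem~\ref{main-low} uses Brendle's reduction. The dominance of the
stationary part for $n\le5$ is known from the elliptic theory \cite{Dru03}. See
also Mayer \cite{May17} for the prescribed scalar curvature flow in these
dimensions, and Jin, Xiong and Zhou \cite{JXZ26} for gradient inequalities near
bubbles on domains.

The spiral in Theorem~\ref{main-smooth} is modeled on the classical example in
\cite{PdM82}. Versions of it were used for the harmonic map flow by Topping
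\cite{Top97} and for semilinear heat equations in \cite{PR96}. For analytic
targets the harmonic map flow from a surface is conjectured to converge in
spite of bubbling. Rupflin \cite{Rup25} proved this for simple bubble trees,
and \cite{RWW26} treats the companion conjecture at finite time for isolated
bubbles. Theorem~\ref{main-analytic} does not decide these conjectures. It
shows that analyticity, a gradient structure and a bubble decomposition do not
by themselves imply convergence, and we know of no earlier example of this
kind. In finite dimensions, Grandjean \cite{Gra12} showed that gradient lines
of a degenerate analytic metric can spiral into a point.

We put $a=(n-2)/2$ and $s=2n/(n+2)$. Integrals are taken with respect to
$dv_g$, and $\|\cdot\|_q$ is the $L^q$ norm. Unless stated otherwise,
constants may depend on the manifold and the potential.

Section~\ref{evolution-section} collects the known facts that we use, and
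Section~\ref{low-section} proves Theorem~\ref{main-low}. In
Section~\ref{modulation-section} we derive the equations of motion for bubbles
on a circle of stationary solutions. They are applied to smooth potentials in
Section~\ref{smooth-section} and to polynomial potentials in
Section~\ref{analytic-section}.

\section{Evolution and bubble decomposition}\label{evolution-section}

Let $\Psi$ be coercive. We write $L=L_\Psi/c_n$ and equip $H^1(M)$ with the
Hilbert norm $\|w\|^2=\int wLw$. For $u>0$ the action and its derivatives are
$$
I(u)=\frac12\|u\|^2-\frac1{p+1}\int u^{p+1},\qquad
I'(u)=Lu-u^p,\qquad I''(u)=L-pu^{p-1}.
$$
A positive solution of $-\Delta U=U^p$ on $\mathbb R^n$ has action
$\mathfrak b=n^{-1}(Y/c_n)^{n/2}$ and mass $\int U^{p+1}=n\mathfrak b$. Fix a
smooth cutoff $0\le\chi\le1$, equal to one on $[0,1]$ and to zero on
$[2,\infty)$, and a small radius $r_0$. With $d=d_g(\cdot,y)$ put
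$$
\widehat B_{\epsilon,y}=(n(n-2))^{a/2}
\Bigl(\frac{\epsilon}{\epsilon^2+d^2}\Bigr)^a,\qquad
B_{\epsilon,y}=\chi(d/r_0)\widehat B_{\epsilon,y}.
$$

The following statement is contained in \cite[Theorem~1]{Ma23} and
\cite[Proposition~2.1 and Lemma~3.10]{CM26}. The proofs there need no
condition on $\Psi$ other than coercivity.

\begin{proposition}\label{evolution}
Every trajectory of \eqref{flow} is global and has $\int u^{p+1}=1$ at all
times. With $D^2=\int u^{p-1}u_t^2$ one has $r'=-2D^2$, $r\to r_\infty>0$, and
\begin{equation}\label{residual}
\|L_\Psi u-r_\infty u^p\|_s\le D+r-r_\infty\longrightarrow0 .
\end{equation}
If $u(t)$ converges in $L^{p+1}$, then it converges in every $C^m$ to a
positive function.
\end{proposition}

We also use Struwe's theorem \cite{Str84} on closed manifolds; see
\cite[Chapter~3]{DHR04} and \cite[Proposition~2.2]{CM26}.

\begin{proposition}\label{decomposition}
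Let $u_j>0$ be smooth and bounded in $H^1$, with $\|I'(u_j)\|_s\to0$. Along a
subsequence,
$$
u_j=u_*+\sum_{i=1}^kB_{\epsilon_{i,j},y_{i,j}}+o(1)\quad\text{in }H^1,\qquad
\int u_j^{p+1}\to\int u_*^{p+1}+kn\mathfrak b,\qquad
I(u_j)\to I(u_*)+k\mathfrak b .
$$
Here $u_*$ is zero or a positive smooth solution of $I'(u_*)=0$, the scales
tend to zero, and distinct bubbles are asymptotically orthogonal in $H^1$.
\end{proposition}

For the constructions it is convenient to use the local equation
\begin{equation}\label{local-flow}
u^{p-1}u_t=-I'(u).
\end{equation}
If $u$ solves \eqref{local-flow}, then $u/\|u\|_{p+1}$ solves \eqref{flow} in
the time $\tilde t$ given by $d\tilde t=c_n^{-1}\|u\|_{p+1}^{1-p}\,dt$. By
Proposition~\ref{evolution}, a positive solution of \eqref{local-flow} can
therefore be continued as long as $\|u\|_{p+1}$ stays in a compact subset of
$(0,\infty)$. With $D$ defined as above, H\"older's inequality gives along
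\eqref{local-flow}
\begin{equation}\label{local-dissipation}
\frac d{dt}I(u)=-D^2,\qquad \|I'(u)\|_s\le\|u\|_{p+1}^{(p-1)/2}D .
\end{equation}

\section{Weak convergence in dimensions three to five}\label{low-section}

In this section $3\le n\le5$, so $p>2$. Let $u_*>0$ solve $I'(u_*)=0$, and let
$\mathcal P$ be the span of the eigenfunctions of $L\varphi=\Lambda
u_*^{p-1}\varphi$ with $\Lambda\le p$. We recall the reduction of
\cite[Section~6]{Bre05} in the form of \cite[Lemmas~3.4 and~3.5]{CM26}. The
proofs of those two lemmas use only that the bubbles and their first two
normalized parameter derivatives agree with the cutoff ones up to $o(1)$ in
$H^1$. They therefore apply to $B_{\epsilon,y}$ for any coercive potential.

\begin{lemma}\label{reduction}
There is a real analytic map $z\mapsto u_z\in C^{2,1/2}(M)$, defined near
$0\in\mathcal P$ and equal to $u_*$ at $z=0$, such that
\begin{equation}\label{reduced-equation}
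\int I'(u_z)w=0\qquad\text{for all }w\perp\mathcal P .
\end{equation}
Let $u_j$ be a subsequence as in Proposition~\ref{decomposition} with weak
limit $u_*$. After an adjustment which changes each bubble $B_i$ by $o(1)$ in
$H^1$, one can write
$$
u_j=Q+w,\qquad Q=u_z+\sum_{i=1}^k\alpha_iB_i,
$$
where $z\to0$, $\alpha_i\to1$ and $\|w\|\to0$ as $j\to\infty$. The remainder
$w$ is orthogonal to $\mathcal P$ and to each $B_i$, and
$\int wI''(Q)w\ge c\|w\|^2$.
\end{lemma}

The next inequality needs no sign condition on the energy of a single bubble.

\begin{proposition}\label{gradient}
There is $\gamma\in(0,1]$, depending only on $u_*$, such that every sequence
as in Lemma~\ref{reduction} satisfies, for large $j$ and some $C$ independent
of $j$,
$$
I(u_j)\le I(u_*)+k\mathfrak b+C\|I'(u_j)\|_s^{1+\gamma}.
$$
\end{proposition}

\begin{proof}
We drop the index $j$. Put $Q_0=u_z$, $Q_i=\alpha_iB_i$, $F(z)=I(u_z)$,
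$\mathcal R=\|I'(u)\|_s$ and
$$
\Theta=\sum_{i=1}^k\epsilon_i^a+\sum_{i\ne l}\int B_i^pB_l .
$$
Then $\Theta\to0$. In normal coordinates one finds
$|I'(B_i)|\le C\widehat B_i$. Since $n\le5$, we have
$\|\widehat B_i\|_s\le C\epsilon_i^a$ and
$\|\widehat B_i\|_2^2=o(\epsilon_i^a)$. Together with
$\int B_i^{p+1}=n\mathfrak b+O(\epsilon_i^2)$, this gives, for $i,l\ge1$,
\begin{equation}\label{single-bubble}
\|I'(B_i)\|_s\le C\Theta,\qquad \int B_l|I'(B_i)|=o(\Theta),\qquad
I(Q_i)\le\mathfrak b+o(\Theta).
\end{equation}
Moreover $\int B_i\le Cr_0^2\epsilon_i^a$ and $\int B_i^p\asymp\epsilon_i^a$
for small $\epsilon_i$, with constants independent of $r_0$.

By convexity, $Q^p\ge Q_i^p+pQ_i^{p-1}\sum_{l\ne i}Q_l$. Multiplying by $Q_i$
and summing over $0\le i\le k$, we obtain
$$
I(Q)\le\sum_{i=0}^kI(Q_i)
+\sum_{i\ne l}\Bigl(\frac12\int Q_lLQ_i-\frac p{p+1}\int Q_i^pQ_l\Bigr).
$$
For $i,l\ge1$ the bracket is at most $-c\int B_i^pB_l+o(\Theta)$, because
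$p/(p+1)>1/2$. The two brackets with indices $0$ and $i$ have sum at most
$C\int B_i-c\int B_i^p$. This is at most $-c\epsilon_i^a$ if $r_0$ is fixed
small in terms of $u_*$. Thus
\begin{equation}\label{energy-gain}
I(Q)\le F(z)+k\mathfrak b-c\Theta .
\end{equation}

At a point where $Q_i$ is the largest summand,
$$
0\le Q^p-\sum_lQ_l^p\le C\sum_{l\ne i}Q_i^{p-1}Q_l,\qquad
(Q_i^{p-1}Q_l)^s=Q_i^{p+1}(Q_l/Q_i)^s\le Q_i^pQ_l .
$$
Hence $\|Q^p-\sum Q_l^p\|_s\le C\Theta^{1/s}$. Since
$I'(Q_i)=(\alpha_i-\alpha_i^p)LB_i+\alpha_i^pI'(B_i)$, the orthogonality of
$w$, \eqref{reduced-equation} and \eqref{single-bubble} give
$|\int I'(Q)w|\le C\Theta^{1/s}\|w\|$. The expansion
$$
\int I'(u)w=\int I'(Q)w+\int wI''(Q)w+O(\|w\|^3)
$$
now yields $\|w\|\le C(\mathcal R+\Theta^{1/s})$. As $s<2$, we have
$\Theta^{2/s}=o(\Theta)$. Therefore
\begin{equation}\label{energy-upper}
I(u)\le I(Q)+\int I'(Q)w+\frac12\|w\|^2
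\le F(z)+k\mathfrak b-c\Theta+C\mathcal R^2 .
\end{equation}

It remains to estimate $F(z)$. Let $Z=\partial u_z$ be a derivative in a unit
direction of $\mathcal P$, and put $\varphi=u-u_z$. Then
$$
\int I'(u)Z=\partial F(z)+\int\varphi\,I''(u_z)Z
+O\Bigl(\int(\varphi^2+|\varphi|^p)\Bigr).
$$
Differentiation of \eqref{reduced-equation} gives $\int wI''(u_z)Z=0$. So the
second term on the right is $O(\sum\int B_i)=O(\Theta)$. The third is
$O(\Theta+\|w\|^2)$. Hence $|\nabla F(z)|\le C(\mathcal R+\Theta)$. The
\L{}ojasiewicz inequality for the analytic function $F$ provides
$\gamma\in(0,1]$ with
$$
F(z)-I(u_*)\le C|\nabla F(z)|^{1+\gamma}\le C\mathcal R^{1+\gamma}+o(\Theta).
$$
Inserting this in \eqref{energy-upper} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-low}]
Put $\hat u=(r_\infty/c_n)^{1/(p-1)}u$ and $e=r-r_\infty$. Then $I'(\hat u)$ is
a constant multiple of $L_\Psi u-r_\infty u^p$, and
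$I(\hat u)-\lim_{t\to\infty}I(\hat u)$ is a positive constant multiple of $e$.
Proposition~\ref{decomposition} applies to $\hat u$ along every sequence of
times tending to infinity. If $u(t)\rightharpoonup0$, the mass identity reads
$(r_\infty/c_n)^{n/2}=kn\mathfrak b$, and the second alternative holds.

Otherwise $\hat u(t_j)\to u_*>0$ in $L^2$ for some $t_j\to\infty$. There is
$\delta>0$ such that
$$
e\le\delta^{-1}\|L_\Psi u-r_\infty u^p\|_s^{1+\gamma}\qquad
\text{whenever }t\ge\delta^{-1}\text{ and }\|\hat u(t)-u_*\|_2\le\delta .
$$
Indeed, counterexamples with $\delta\to0$ would have a subsequence
contradicting Proposition~\ref{gradient}. By \eqref{residual}, we get
$e\le CD^{1+\gamma}$ at all such times which are large enough. We may assume
$e>0$, since otherwise the trajectory is eventually stationary. Then
$e'=-2D^2$ gives
$$
\|\partial_t(u^{(p+1)/2})\|_2=\frac{p+1}2D\le-C\frac d{dt}e^{\gamma/(1+\gamma)} .
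$$
For $t\ge t_j$, as long as $\hat u$ stays in the ball of radius $\delta$, we
deduce
$$
\|u(t)-u(t_j)\|_{p+1}^{(p+1)/2}
\le\|u(t)^{(p+1)/2}-u(t_j)^{(p+1)/2}\|_2\le Ce(t_j)^{\gamma/(1+\gamma)} .
$$
For large $j$ this prevents $\hat u$ from leaving the ball. Thus $u(t)$ is
Cauchy in $L^{p+1}$, and Proposition~\ref{evolution} gives the first
alternative.
\end{proof}

\section{Motion of bubbles on a circle of stationary solutions}
\label{modulation-section}

From now on $n\ge6$, so $1<p\le2$, and $M$ is the unit sphere. We write
$$
L=L_0+V,\qquad L_0=-\Delta+\frac{n(n-2)}4,\qquad V=\frac{\Psi-R_g}{c_n}.
$$
Points of $\mathbb R^{n+1}$ are written $X=(X_1,X_2,X')$ with
$X_1\in\mathbb C$. We treat two circle actions at once:
\begin{align*}
X_2\in\mathbb C,\qquad T_zX&=(e^{iz}X_1,e^{iz}X_2,X')
&&\text{(for Section~\ref{smooth-section})},\\
X_2\in\mathbb R,\qquad T_zX&=(e^{iz}X_1,X_2,X')
&&\text{(for Section~\ref{analytic-section})}.
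\end{align*}
\emph{All functions, and all function spaces, are from now on taken to depend
on $X'$ only through $|X'|$.} The flow preserves this symmetry. We put
$\Sigma=S^n\cap\{X'=0\}$ and $v_z=v\circ T_{-z}$. A function is called
\emph{invariant} if it is unchanged by every $T_z$.

\subsection{The stationary solutions}

For $\xi=(\xi_1,\xi_2,0)$ and $\xi_0=\sqrt{1+|\xi|^2}$, the function
$$
U_\xi=\kappa\,(\xi_0-\xi\cdot X)^{-a},\qquad \kappa=(n(n-2)/4)^{a/2},
$$
solves $L_0U=U^p$. The problem $L_0\varphi=\Lambda U_\xi^{p-1}\varphi$ has
first eigenvalue $1$, with eigenfunction $U_\xi$. Its second eigenvalue is
$p$, with eigenspace spanned by the derivatives of $U_\xi$ in $\xi$
\cite{BE91}. Put $v^0=\kappa(\sqrt2-\operatorname{Re}X_1)^{-a}$ and
$$
\Gamma_\varphi(\xi)=\frac12\int\varphi\,U_\xi^2 .
$$

\begin{lemma}\label{background}
Let $\sigma>0$. There are a smooth invariant function $V_0$, vanishing near
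$\Sigma$ and arbitrarily small in $C^\infty$, and a ball $\mathcal U$ about
$V_0$ in the space of invariant $L^{2n}$ functions, with the following
properties. For $V\in\mathcal U$ the operator $L$ is coercive, and $Lv=v^p$ has
a positive solution $v=v[V]$. The Hessian $I''(v_z)$ has index one, and its
kernel is spanned by $\partial_zv_z$. The map $(z,V)\mapsto v_z\in C^1(S^n)$ is
smooth with bounded derivatives up to order three, and
\begin{equation}\label{background-close}
\|\partial_z^j(v_z-v^0_z)\|_\infty\le\sigma\qquad(j=0,1,2).
\end{equation}
\end{lemma}

\begin{proof}
Every smooth density with compact support in the open unit ball of the
variables $(X_1,X_2)$ is the image of $V_1\,dv_g$ for a smooth $V_1$ vanishing
near $\Sigma$. Let these densities approximate derivatives of the Dirac mass at
the origin. Then $\Gamma_{V_1}$ approximates in $C^2_{\rm loc}$ the product of
$\xi_0^{-2a}$ with any polynomial in $\xi/\xi_0$. By the Weierstrass theorem it
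approximates any smooth function of $\xi$. After averaging over the circle, we
obtain an invariant $V_1$ for which $\Gamma_{V_1}$ is as close as we wish to
$(|\xi_1|^2-1)^2+|\xi_2|^2$ in $C^2(\{|\xi|\le2\})$. Consequently
$\Gamma_{V_1}$ has a circle of critical points, with positive definite normal
Hessian, through a point $\xi_*$ close to $(1,0,0)$.

Take $V_0=\tau V_1$ with $\tau>0$ small. Solve the equation $I'(u)=0$ in the
directions normal to the family $\{U_\xi\}$ by the implicit function theorem
in $C^{2,1/2}$, as in \cite[Chapter~2]{AM06}. The reduced action is invariant
and equals $\mathfrak b+\tau\Gamma_{V_1}+O(\tau^2)$ in $C^2$. It therefore has
a normally nondegenerate circle of minima. This gives a solution $v$ which
tends to $U_{\xi_*}$ in $C^2$ as $\tau\to0$. The form $I''(v)$ is the direct
sum of the reduced Hessian and a nondegenerate form of index one. So the
assertions on the Hessian hold at $V_0$, as does \eqref{background-close} with
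$\sigma/2$.

Let $Z_z=\partial_zv_z[V_0]$. For $V$ near $V_0$, the implicit function theorem
in $W^{2,2n}\subset C^1$ solves
$$
Lu-u^p=\alpha Z_z,\qquad \int uZ_z=0
$$
for $(u,\alpha)$ near $(v_z[V_0],0)$, smoothly in $(z,V)$. By uniqueness the
solutions for different $z$ are rotates of each other. Thus
$0=\partial_zI(u)=\alpha\int Z_z\partial_zu$, and $\alpha=0$. The remaining
assertions persist on a small ball by continuity.
\end{proof}

We always take $\sigma$ small. Then $\int v_zX_1=e^{iz}\int vX_1\ne0$, so the
rotates $v_z$ are distinct.

\subsection{The approximate solution}

Fix a smooth $V\in\mathcal U$. For $y\in\Sigma$ and small $\epsilon>0$ let
$U=U_{\epsilon,y}$ be the bubble with $\xi=y/\epsilon$, and regard
$\Gamma_\varphi$ as a function of $(\epsilon,y)$. With $d=d_g(\cdot,y)$ we have
\begin{gather}
U\asymp\epsilon^a(\epsilon+d)^{-2a},\qquad
\int(\epsilon+d)^jU^2\le C\epsilon^{j+2}\quad(0\le j<2a-2),\label{moments}\\
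\frac12\int U^2=A\epsilon^2+O(\epsilon^3),\qquad
\int U^p=\nu\epsilon^a+O(\epsilon^{a+1}).\label{masses}
\end{gather}
Here $A,\nu>0$ depend only on $n$, and $\epsilon\partial_\epsilon$ may be
applied to \eqref{masses}. If $K$ is an infinitesimal rotation of the variables
$(X_1,X_2)$, then
\begin{equation}\label{rotation}
K(y)\cdot\nabla_y\Gamma_\varphi=\Gamma_{K\varphi}.
\end{equation}
Put
$$
\omega(\epsilon)=\epsilon^2\log(1/\epsilon)\quad(n=6),\qquad
\omega(\epsilon)=\epsilon^{a-2}\quad(n\ge7).
$$
In dimension six, $\nu=2A$ and $\int d^2U^2$ is a positive multiple of
$\epsilon^2\omega$ up to $O(\epsilon^4)$. The mean of $\varphi$ over a
distance sphere about $y$ is $\varphi(y)+d^2\Delta\varphi(y)/12+O(d^3)$. Hence,
for $n=6$ and $\varphi$ bounded in $C^3$,
\begin{equation}\label{six-expansion}
\begin{aligned}
\Gamma_\varphi&=A\epsilon^2(1+O(\epsilon))\varphi(y)
+A'\epsilon^2\omega\,\Delta\varphi(y)+O(\epsilon^4),\\
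\epsilon\partial_\epsilon\Gamma_\varphi&=2A\epsilon^2(1+O(\epsilon))\varphi(y)
+4A'\epsilon^2\omega\,\Delta\varphi(y)+O(\epsilon^4),
\end{aligned}
\end{equation}
with a constant $A'>0$.

Consider parameters $q=(z,\epsilon_1,y_1,\dots,\epsilon_k,y_k)$ with
$k\in\{1,2\}$ and $y_i\in\Sigma$. Write
$$
Q_0=v_z,\qquad Q_i=U_i=U_{\epsilon_i,y_i},\qquad d_i=d_g(\cdot,y_i),\qquad
\epsilon=\epsilon_1,\qquad \varrho=\epsilon^{(a+1)/2}.
$$
A set $\Omega$ of parameters is \emph{admissible} if the following bounds hold
uniformly on it.
\begin{itemize}
\item For $n\ge7$: the scales are comparable, the centers stay a fixed distance
apart, and $|V|\le C(\epsilon+d_i)^{a-2}$ on $S^n$ for each $i$.
\item For $n=6$: $k=1$, $|\partial_zv_z(y)|\le C\epsilon$, and the function
$W=V-2v_z$ satisfies $|W|\le C(\omega+d^2)$ on $S^n$.
\end{itemize}
We omit the index when $k=1$. The approximate solution is
$$
Q=\sum_{i=0}^kQ_i+\phi .
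$$
Here $\phi=0$ for $n\ge7$. For $n=6$, the function $\phi$ and a number $\alpha_0$
are determined by
\begin{equation}\label{correction}
(L-2v_z)\phi=-WU+\alpha_0\,\partial_zv_z,\qquad \int\phi\,\partial_zv_z=0 .
\end{equation}
Let $\partial_\alpha$ run through $\partial_z$, the fields
$\epsilon_i\partial_{\epsilon_i}$, and the components of
$\epsilon_i\nabla_{y_i}$ in a smooth orthonormal frame of $\Sigma$ near the
centers. Put $Z_\alpha=\partial_\alpha\sum_iQ_i$. If $Z_\alpha$ is a derivative
of $Q_i$, then $|Z_\alpha|+|\partial_\beta Z_\alpha|\le CQ_i$. In the rest of
this section, estimates are uniform on a given admissible set, and $o(\cdot)$
refers to $\epsilon\to0$.

\begin{lemma}\label{forces}
One has $Q\asymp\sum Q_i$ and
\begin{equation}\label{small-residuals}
\begin{gathered}
\|I'(Q)\|_s=o(\varrho),\qquad
\|I''(Q)Z_\alpha\|_s+\|LQ_i-Q^{p-1}Q_i\|_s=o(1),\\
\|\phi\|+\|\partial_\alpha\phi\|\le C\epsilon^2\log(1/\epsilon).
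\end{gathered}
\end{equation}
Let $u=Q+w>0$ with $\|w\|\le C\varrho$, and put
$F_\alpha=-\int I'(u)Z_\alpha$. If $n\ge7$, then $F_\alpha=O(\epsilon^a)$ and
\begin{equation}\label{forces-high}
\begin{aligned}
F_z&=\nu\sum_i\epsilon_i^a\,\partial_zv_z(y_i)+O(\epsilon^{a+1}),\\
F_{\epsilon_i}&=-\epsilon_i\partial_\epsilon\Gamma_V(\epsilon_i,y_i)
+a\nu\epsilon_i^av_z(y_i)+O(\epsilon^{a+1}),\\
F_{y_i}&=-\epsilon_i\nabla_y\Gamma_V(\epsilon_i,y_i)+O(\epsilon^{a+1}).
\end{aligned}
\end{equation}
If $n=6$, then $F_\alpha=O(\epsilon^3)$ and
\begin{equation}\label{forces-six}
\begin{aligned}
F_z&=\nu\epsilon^2\,\partial_zv_z(y)+O(\epsilon^2\omega),\\
F_\epsilon&=-\epsilon\partial_\epsilon\Gamma_W+O(\epsilon^4),\\
F_y&=-\epsilon\nabla_y\Gamma_W+O(\epsilon^3\omega).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
For positive $u$ and $Q$, since $p\le2$,
\begin{equation}\label{taylor}
|u^p-Q^p-pQ^{p-1}w|\le C\min(|w|^p,Q^{p-2}w^2).
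\end{equation}
Hence, whenever $|Z|\le CQ$,
\begin{equation}\label{pairing}
\int I'(u)Z=\int I'(Q)Z+\int wI''(Q)Z+O(\|w\|^2).
\end{equation}

\emph{The case $n\ge7$.} Put $\mathcal N=Q^p-\sum Q_i^p$, so that
$I'(Q)=\sum VU_i-\mathcal N$. If $Z_\alpha$ is a derivative of $Q_i$, then
$I''(Q)Z_\alpha=-p(Q^{p-1}-Q_i^{p-1})Z_\alpha$, plus $VZ_\alpha$ when $i\ge1$.
The sets $\{U_i\ge1\}$ are disjoint balls of radius comparable to
$\sqrt\epsilon$. Treating these balls and their complement separately, we find
that $I'(Q)$, $I''(Q)Z_\alpha$ and $LQ_i-Q^{p-1}Q_i$ are pointwise bounded by
$$
C\sum_l\bigl(|V|U_l+\min(U_l,U_l^{p-1})\bigr).
$$
Admissibility and $(a+2)s=n$ give
$\|VU_l\|_s\le C\epsilon^a\log(1/\epsilon)$. Since $4s<n<2as$, the second term
has $L^s$ norm at most $C\epsilon^{n/(2s)}=C\epsilon^{1+a/2}$. Both norms are
$o(\varrho)$. This proves \eqref{small-residuals}, and \eqref{pairing} gives
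$F_\alpha=-\int I'(Q)Z_\alpha+O(\epsilon^{a+1})$.

For $Z=\partial_zv_z$ we use $LZ=pv_z^{p-1}Z$ to get
$$
-\int I'(Q)Z=\int\Bigl(Q^p-v_z^p-pv_z^{p-1}\sum_iU_i\Bigr)Z .
$$
The bracket differs from $\sum U_i^p$ by at most $C\sum\min(U_i,U_i^p)$. For a
derivative $Z$ of $U_i$ we use instead
$$
|\mathcal N-pU_i^{p-1}v_z|\,U_i
\le C\min(U_i,U_i^p)+C\sum_{l\ne i}(U_i^p+U_i)U_l .
$$
Direct integration gives
$$
\int\min(U_i,U_i^p)+\int d_iU_i^p\le C\epsilon^{a+1},\qquad
\int(U_i^p+U_i)U_l\le C\epsilon^{2a}\quad(l\ne i).
$$
In the remaining integrals we may thus replace $v_z$ and $\partial_zv_z$ by
their values at $y_i$. Then \eqref{masses} gives \eqref{forces-high}. Finally,
$\int|V|U_i^2\le C\epsilon^a$ by \eqref{moments}, so $F_\alpha=O(\epsilon^a)$.

\emph{The case $n=6$.} Here $p=a=2$ and $s=3/2$. Let $Z_z$, $Z_\epsilon$ and
$Z_y$ denote the three kinds of modes. We have
$|Z_y|\le C\epsilon^3(\epsilon+d)^{-5}$. Admissibility and \eqref{moments} give
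\begin{gather*}
\|U\|_{6/5}\le C\epsilon^2,\qquad \|U\|_{3/2}\le C\omega,\qquad
\|U\|_2\le C\epsilon,\\
\|WU\|_2\le C\epsilon^2,\qquad \|WU\|_4=o(1),\qquad
\|WZ_y\|_{3/2}\le C\epsilon^3 .
\end{gather*}
The solution operator of \eqref{correction} depends smoothly on $z$. Elliptic
estimates and the embeddings $W^{2,2}\subset L^6$ and
$W^{2,4}\subset L^\infty$ give
$$
\|\phi\|+\|\phi\|_6\le C\epsilon^2,\qquad \|\phi\|_\infty=o(1),\qquad
\|\partial_\alpha\phi\|\le C\|U\|_{3/2}\le C\omega .
$$
In particular $Q\asymp v_z+U$. Since $WU=(L-2v_z)U-U^2$, testing
\eqref{correction} with $Z_z$ and using \eqref{six-expansion} shows that
\begin{equation}\label{multiplier}
-\alpha_0\int Z_z^2=\int U^2Z_z=\nu\epsilon^2Z_z(y)+O(\epsilon^2\omega)
=O(\epsilon^3).
\end{equation}
The residual has the three forms
\begin{align*}
I'(Q)&=\alpha_0Z_z-2U\phi-\phi^2\\
&=(L-2v_z)(U+\phi)-(U+\phi)^2\\
&=WU+(L_0-2U)\phi+W\phi-\phi^2 .
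\end{align*}
The first gives $\|I'(Q)\|_{3/2}\le C\epsilon^3$. The second gives
$-\int I'(Q)Z_z=\int U^2Z_z+O(\epsilon^4)$. Since $L_0-2U$ annihilates the
bubble modes, the third gives
$$
\int I'(Q)Z_\epsilon=\epsilon\partial_\epsilon\Gamma_W+O(\epsilon^4),\qquad
\int I'(Q)Z_y=\epsilon\nabla_y\Gamma_W+O(\epsilon^5).
$$
Next, $I''(Q)Z_z=-2(U+\phi)Z_z$, and $I''(Q)Z=(W-2\phi)Z$ for a bubble mode
$Z$. The $L^{3/2}$ norms of these functions are $O(\omega)$ in all cases, and
$O(\epsilon^3)$ for $Z_y$. Likewise $\|LQ_i-QQ_i\|_{3/2}=O(\omega)$. As
$\varrho=\epsilon^{5/2}$, the assertions follow from \eqref{pairing} and
\eqref{multiplier}.
\end{proof}

\subsection{The modulation equations}

By conformal invariance, $\int U^{p-1}(dU)^2$ is a constant multiple $\mu>0$ of
the hyperbolic metric $\epsilon^{-2}((1+\epsilon^2)^{-1}d\epsilon^2+|dy|^2)$ on
the parameters of a bubble. Put $\mu_0=\int v_z^{p-1}(\partial_zv_z)^2$. Let
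$\mu_\alpha$ be $\mu_0$ for $\partial_z$ and $\mu$ for the other derivatives.
Pointwise,
$$
0\le\Bigl(\sum_lQ_l\Bigr)^{p-1}Q_iQ_j-\delta_{ij}Q_i^{p+1}
\le C\sum_{l\ne l'}Q_l^pQ_{l'},
$$
and the right side has integral $O(\epsilon^a)$. With
\eqref{small-residuals} this gives
\begin{equation}\label{gram}
\int Q^{p-1}Z_\alpha\,\partial_\beta Q
=\mu_\alpha\delta_{\alpha\beta}+O(\epsilon^2\log(1/\epsilon)).
\end{equation}
Let $\Xi$ run through all the functions $Q_i$ and $Z_\alpha$. In the same way,
the matrix $\int Q^{p-1}\Xi\,\Xi'$ tends to a positive diagonal matrix.

We impose the orthogonality conditions on $u^p$, whose time derivative is given
directly by the equation. We require
\begin{equation}\label{orthogonality}
\int(u^p-Q^p)Z_\alpha=0,\qquad\text{and put}\qquad
b_i=\int(u^p-Q^p)Q_i\quad(0\le i\le k).
\end{equation}
Given $q$ and $b\in\mathbb R^{k+1}$ with $|b|\le\varrho$, there are unique
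numbers $c_\Xi=O(|b|)$ such that
$$
u_0=Q\Bigl(1+\sum c_\Xi\,\Xi/Q\Bigr)^{1/p}
$$
satisfies \eqref{orthogonality}. This function is smooth and positive. Since
$|\Xi|\le CQ$ and $\|\Xi\|\le C$, we have $\|u_0-Q\|\le C\varrho$.

Let $u$ solve \eqref{local-flow} with this initial value, and put $w=u-Q$.
Write $\dot q=\sum\dot q^\beta\partial_\beta$ and
$|\dot q|=\max|\dot q^\beta|$. The first condition in \eqref{orthogonality}
persists precisely when
\begin{equation}\label{exact-ode}
\sum_\beta\Bigl(\int Q^{p-1}Z_\alpha\,\partial_\beta Q
-\frac1p\int(u^p-Q^p)\,\partial_\beta Z_\alpha\Bigr)\dot q^\beta
=-\int I'(u)Z_\alpha .
\end{equation}
The second integral is $O(\|w\|)$. Thus \eqref{exact-ode} defines $q(t)$ as
long as $\epsilon$ and $\|w\|$ are small. We call $(u,q)$ a \emph{prepared
solution}. It depends continuously on $q(0)$ and $b(0)$.

\begin{proposition}\label{modulation}
For each admissible set $\Omega$ there is $\epsilon_0>0$ with the following
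property. Suppose that a prepared solution satisfies
\begin{equation}\label{bootstrap}
q\in\Omega,\qquad \epsilon\le\epsilon_0,\qquad |b|\le\varrho
\end{equation}
on a time interval starting at zero. Then on this interval:
\begin{enumerate}
\item $\|w\|\le C\varrho$;
\item $\mu_0\dot z$, $\mu\dot\epsilon_i/\epsilon_i$ and
$\mu\dot y_i/\epsilon_i$ are given by the three right sides of
\eqref{forces-high} if $n\ge7$, and of \eqref{forces-six} if $n=6$;
\item $\frac d{dt}(|b|/\varrho)>0$ whenever $|b|=\varrho$.
\end{enumerate}
If the interval is bounded, then $(u,q)$ extends beyond its endpoint.
\end{proposition}

\begin{proof}
For small $\epsilon$, every function $\varphi$ satisfies
\begin{equation}\label{coercive}
\int\varphi I''(Q)\varphi\ge c\|\varphi\|^2
-C\sum_\Xi\Bigl(\int Q^{p-1}\Xi\varphi\Bigr)^2 .
\end{equation}
To see this, take a sequence with $\epsilon\to0$ and $\|\varphi\|=1$ along
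which the last sum tends to zero. Let $\varphi_0$ be its weak limit, and let
$\varphi_i$ be its weak limit after rescaling at the $i$th bubble. The
energies of these limits have sum at most one. Each limit is orthogonal to the
eigenfunctions of its profile with eigenvalues $1$ and $p$. The translations
normal to $\Sigma$ are excluded by the symmetry in $X'$. Since
$Q^{p-1}\le\sum Q_i^{p-1}+o(1)$, Rellich's theorem and the spectral gaps above
$p$ give $\limsup p\int Q^{p-1}\varphi^2\le1-c$. This proves \eqref{coercive}.

Assume for the moment that $\|w\|$ is smaller than a small fixed constant. By
\eqref{taylor}, $p\int Q^{p-1}\Xi w=\int(u^p-Q^p)\Xi+O(\|w\|^2)$. Therefore
$$
\int wI''(Q)w\ge c\|w\|^2-C\varrho^2 .
$$
Put $\mathcal E=I(u)-I(Q)$. Again by \eqref{taylor},
\begin{align*}
\int I'(u)w&=\int I'(Q)w+\int wI''(Q)w+O(\|w\|^{p+1}),\\
\mathcal E&=\int I'(Q)w+\frac12\int wI''(Q)w+O(\|w\|^{p+1}).
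\end{align*}
With \eqref{local-dissipation} and \eqref{small-residuals}, these give
$$
\|w\|\le C(D+\varrho),\qquad
c\|w\|^2-C\varrho^2\le\mathcal E\le C(D^2+\varrho^2).
$$
Equation \eqref{exact-ode} gives both $|\dot q|\le CD$ and
$|\dot q|\le C(\varrho+\|w\|)$. By the first bound,
$$
\dot{\mathcal E}=-D^2-\int I'(Q)\,\partial_tQ\le-D^2+C\varrho D
\le-c\,\mathcal E+C\varrho^2 .
$$
By the second, $|\dot\varrho|/\varrho$ is small. So $\mathcal E/\varrho^2$
decreases whenever it exceeds a fixed constant. It is bounded at $t=0$, hence
$\|w\|\le C\varrho$. For small $\epsilon_0$ this improves the temporary
assumption, and the first assertion follows by continuity.

Now \eqref{gram} and \eqref{exact-ode} give
$$
\mu_\alpha\dot q^\alpha=F_\alpha
+O\bigl(\epsilon^2\log(1/\epsilon)+\varrho\bigr)\max_\beta|F_\beta| .
$$
By Lemma~\ref{forces}, the last term is $O(\epsilon^{a+1})$ for $n\ge7$ and
$O(\epsilon^3\omega)$ for $n=6$. This proves the second assertion, and shows
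that $|\dot q|=o(\varrho)$.

By \eqref{small-residuals}, $I''(Q)Q_i=(1-p)Q^{p-1}Q_i+o(1)$ in $L^s$. Hence
\eqref{pairing} gives
$$
\dot b_i=-p\int I'(u)Q_i+O(|\dot q|)
=p(p-1)\int Q^{p-1}Q_iw+o(\varrho)=(p-1)b_i+o(\varrho).
$$
Since $\dot\varrho=o(\varrho)$, the third assertion follows. Finally,
$\|u\|_{p+1}$ stays between two positive constants. As $|\dot q|$ is bounded,
no scale vanishes in finite time. So $u$ and $q$ can be continued.
\end{proof}

We shall select initial values by Wa\.zewski's retraction principle
\cite{Waz47}, as is customary for multi-solitons \cite{CMM11}. Suppose some of
the variables are confined to a closed topological ball, and leave it
transversally when they reach its boundary. Suppose also that no other
constraint can fail before they leave. Let their initial values range over the
ball. Then some solution remains in it forever, since otherwise the exit point
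would define a continuous retraction of the ball onto its boundary.

If such a solution has $\epsilon\to0$, then $u-\sum Q_i\to0$ in $H^1$ and
$\int u^{p+1}\to\int v^{p+1}+kn\mathfrak b$. The associated trajectory of
\eqref{flow} then has the form stated in Theorems~\ref{main-smooth}
and~\ref{main-analytic}, and the two time variables are asymptotically
proportional. It thus suffices to prove the assertions about the parameters
for \eqref{local-flow}.

\section{A circle of weak limits for \texorpdfstring{$n\ge6$}{n at least six}}
\label{smooth-section}

Here $X_2\in\mathbb C$, $\Sigma=S^3$ and $k=1$. Near the Clifford torus
$\mathbb T\subset\Sigma$ use the orthogonal coordinates
$$
y=\bigl(\cos(\tfrac\pi4+x)e^{i\theta_1},\ \sin(\tfrac\pi4+x)e^{i\theta_2},\
0\bigr),\qquad \mathbb T=\{x=0\}.
$$
Functions on $\Sigma$ are extended to nearby points of $S^n$ by radial
projection of $(X_1,X_2)$. For $x>0$ put
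$$
\beta=\theta_1-\theta_2-\frac1x,\qquad h=x^{-4}(2+\cos\beta),\qquad f=e^{-h},
$$
and let $f=0$ for $x\le0$. The function $f$ is invariant. Each derivative of
$h$ is bounded by a power of $1/x$. Hence every positive power of $f$ is
smooth, and $|\nabla^jf|\le C_{j,\vartheta}f^\vartheta$ for $0\le\vartheta<1$.
On $\Sigma$,
\begin{equation}\label{gradient-h}
\nabla h=-4x^{-5}(2+\cos\beta)\nabla x-x^{-4}\sin\beta\,\nabla\beta,\qquad
cx^{-3}\le|\nabla h|\le Cx^{-6}.
\end{equation}
For the lower bound, differentiate along $\partial_{\theta_1}-x^2\partial_x$,
which annihilates $\beta$.

Fix a small $\sigma$ in Lemma~\ref{background}. By \eqref{background-close},
for $y$ near $\mathbb T$ the function $z\mapsto v_z(y)$ has a unique maximum
point $z_*(y)$ modulo $2\pi$. It is nondegenerate, and
\begin{equation}\label{maximum}
|z_*-\theta_1|\le\frac12,\qquad
(z-z_*)\,\partial_zv_z(y)\le-c(z-z_*)^2\quad\text{for }|z-z_*|\le\frac12 .
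\end{equation}
Let $v_{\max}(y)$ denote the maximum value. Then
$\nabla v_{\max}=(\nabla v_z)|_{z=z_*}$, and $z_*$ has bounded gradient,
uniformly for $V\in\mathcal U$.

\begin{lemma}\label{spiral-potential}
If $n\ge7$, there is a smooth $V\in\mathcal U$, arbitrarily close to $V_0$ in
$C^\infty$, which equals $f$ near $\mathbb T$. If $n=6$, there is a smooth
$V\in\mathcal U$ such that, on $\Sigma$ near $\mathbb T$,
$$
V=f+2v_{\max},\qquad \Delta_{S^6}(V-2v_z)\le-1\quad\text{for all }z .
$$
\end{lemma}

\begin{proof}
Let $\chi_\delta=\chi(d_g(\cdot,\mathbb T)/\delta)$. For $n\ge7$ take
$V=V_0+\chi_\delta f$ with $\delta$ small.

For $n=6$ we solve
$$
V=V_0+\chi_\delta\bigl(f+2v_{\max}[V]-\delta^{-1}|X'|^2\bigr).
$$
The bracket is bounded on the support of $\chi_\delta$, whose volume tends to
zero with $\delta$. The map $V\mapsto v_{\max}[V]$ is Lipschitz from $L^{2n}$
to $L^\infty$. For small $\delta$ the right side is therefore a contraction of
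a closed ball in $\mathcal U$, and has a fixed point.

The bracket is also uniformly Lipschitz on that support, so
$\|V\|_{C^{0,1/4}}\le C\delta^{-1/4}$. By Schauder estimates, $v$ and then
$v_{\max}$ have $C^2$ norms at most $C\delta^{-1/4}$. Since $\Delta|X'|^2=6$ on
$\Sigma$, we obtain $\Delta(V-2v_z)\le C\delta^{-1/4}-6\delta^{-1}\le-1$ there,
near $\mathbb T$. Finally, if $v\in C^{j,1/4}$ with $j\ge2$, then $z_*$,
$v_{\max}$ and $V$ belong to $C^{j-1,1/4}$. So $v\in C^{j+1,1/4}$, and $V$ is
smooth.
\end{proof}

Fix this potential. Put
$$
\Lambda=\log\frac{\omega(\epsilon)}{f(y)},\qquad
\varsigma=\begin{cases}\epsilon^2\log^{5/4}(1/\epsilon),&n=6,\\
1/2,&n\ge7.\end{cases}
$$
Let $\Omega$ consist of the parameters with $x>0$, $\epsilon<1/3$ and
\begin{equation}\label{spiral-region}
h(y)\ge h_0,\qquad -1\le\beta(y)\le0,\qquad |z-z_*(y)|\le\varsigma,\qquad
|\Lambda|\le\Lambda_0 ,
\end{equation}
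for suitable real lifts of the angles. We choose first $\Lambda_0$ and then
$h_0$ large. On $\Omega$ one has $f(y)\asymp\omega$ and
$x^{-4}\asymp h\asymp\log(1/\epsilon)$.

\begin{lemma}\label{spiral-equations}
The set $\Omega$ is admissible. Under \eqref{bootstrap},
\begin{equation}\label{spiral-ode}
\mu\frac{\dot\epsilon}\epsilon
=\epsilon^2\omega\bigl(G-2Ae^{-\Lambda}+o(1)\bigr),\qquad
\mu\dot y=A\epsilon^4f(y)\bigl(\nabla h+O(1/x)\bigr),
\end{equation}
where $G=G(z,y)$ lies between two positive constants independent of
$\Lambda_0$.
\end{lemma}

\begin{proof}
Let $n\ge7$. The function $f^{1/(a-2)}$ is Lipschitz, and its value at $y$ is
comparable to $\epsilon$. Hence, on all of $S^n$,
$$
|V|\le C(\epsilon+d)^{a-2},\qquad
|\nabla V|+|\nabla^2V|\le C(\epsilon+d)^{a-5/2}.
$$
The first bound is admissibility. By the second, $V$ and $KV$ differ from their
values at $y$ by $O((\epsilon+d)^{a-3/2})$, for bounded $K$ as in
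\eqref{rotation}. So \eqref{moments}--\eqref{rotation} give
$$
\epsilon\partial_\epsilon\Gamma_V=2A\epsilon^2f(y)+O(\epsilon^{a+1/2}),\qquad
\nabla_y\Gamma_V=A\epsilon^2\nabla f(y)+O(\epsilon^{a+1/2}).
$$
Proposition~\ref{modulation} now gives \eqref{spiral-ode} with $G=a\nu v_z(y)$.

Let $n=6$. The gradient of $W$ at $y$ is tangent to $\Sigma$ by symmetry. By
Lemma~\ref{spiral-potential},
$$
W(y)=f(y)+O(\varsigma^2),\qquad \nabla W(y)=\nabla f(y)+O(\varsigma),\qquad
\partial_zv_z(y)=O(\varsigma).
$$
In particular $|\nabla W(y)|\le C\epsilon$, and admissibility follows from
Taylor's theorem. Apply \eqref{six-expansion} to $W$ and $KW$, and note that
$\omega\le\varsigma\le Cf(y)/x$. This gives \eqref{spiral-ode} with
$G=-4A'\Delta W(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-smooth}]
We examine the constraints \eqref{spiral-region} in turn. Let a prime denote
the derivative in the time $\tau$ defined by
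$\mu\,d\tau=A\epsilon^4f(y)\,dt$, so that $y'=\nabla h+O(1/x)$. By
\eqref{gradient-h},
\begin{equation}\label{h-increases}
h'\asymp|\nabla h|^2\ge ch^{3/2}.
\end{equation}
Thus the first constraint is preserved. Since
$\nabla\beta=\nabla\theta_1-\nabla\theta_2+x^{-2}\nabla x$,
$$
\beta'=-4x^{-7}(2+\cos\beta)-x^{-4}|\nabla\beta|^2\sin\beta+O(x^{-3}),\qquad
|\nabla\beta|^2\ge x^{-4}.
$$
This is negative at $\beta=0$ and positive at $\beta=-1$, so the second
constraint is preserved.

Suppose $|z-z_*|=\varsigma$. By \eqref{maximum}, the main term in the equation
for $z$ points towards $z_*$ and has size at least $c\epsilon^a\varsigma$. The
error in that equation is $o(\epsilon^a\varsigma)$. The same is true of
$\dot z_*=O(\epsilon^4\omega x^{-6})$, and of $\dot\varsigma$, which is zero
for $n\ge7$ and $O(\varsigma\epsilon^2\omega)$ for $n=6$. So the third
constraint is preserved.

Finally, $\dot h=O(\epsilon^4\omega x^{-12})=o(\epsilon^2\omega)$. Since
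$d\log\omega/d\log\epsilon$ tends to a positive constant,
$$
\dot\Lambda=c\,\epsilon^2\omega\bigl(G-2Ae^{-\Lambda}+o(1)\bigr).
$$
For large $\Lambda_0$, this is positive at $\Lambda=\Lambda_0$ and negative at
$\Lambda=-\Lambda_0$.

Fix $y(0)$ with $h>h_0$ and $\beta=-1/2$, and let $z(0)=z_*(y(0))$. Apply the
retraction principle to the variables $(\Lambda,b/\varrho)$, in the product of
$[-\Lambda_0,\Lambda_0]$ with the closed unit disc. It gives a global prepared
solution which satisfies \eqref{bootstrap} for all time.

While $h$ is bounded, $\epsilon^4f(y)$ is bounded below. So
\eqref{h-increases} forces $h\to\infty$. Therefore $\epsilon\to0$, $x\to0$ and
$\theta_1-\theta_2=\beta+1/x\to+\infty$. In particular $y(t)$ has no limit.
Since $\sin\beta\le0$, \eqref{gradient-h} gives
$$
\theta_1'=x^{-4}|\sin\beta|\,|\nabla\theta_1|^2+O(1/x),\qquad
\theta_2'=-x^{-4}|\sin\beta|\,|\nabla\theta_2|^2+O(1/x).
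$$
The errors are integrable, because
$\int x^{-1}d\tau\le C\int h^{-5/4}dh<\infty$ by \eqref{h-increases}. Hence
$\int x^{-4}|\sin\beta|\,d\tau=\infty$, and $\theta_1\to+\infty$. As
$|z-\theta_1|\le1$, we conclude that $z\to+\infty$. The last assertion of the
theorem follows from Lemmas~\ref{background} and~\ref{spiral-potential}.
\end{proof}

\section{Oscillation for a polynomial potential}\label{analytic-section}

Now $n\ge14$, so $a\ge6$. We take $X_2\in\mathbb R$, $\Sigma=S^2$ and $k=2$,
and label the bubbles by $\pm$. Let $\theta=\arg X_1$ be the longitude. We
shall fix, in this order, a small $\rho>0$, a small $\delta>0$, the potential,
and a small $x_0>0$.

\subsection{The potential}

Put $\ell=\sqrt2\,\delta/a$ and
$$
x=\frac{X_2-\sqrt{1-\ell^2}}{\ell},\qquad \mathcal C=\Sigma\cap\{x=0\}.
$$
Then $\mathcal C$ is a circle of radius $\ell$. On $\mathcal C$ we have
$|\nabla x|=1$ and
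\begin{equation}\label{on-circle}
\nu v^0_z=N\Bigl(1-\frac\delta a\cos(z-\theta)\Bigr)^{-a},\qquad
N=2^{-a/2}\kappa\nu .
\end{equation}
Let $P(\eta)=p_1\eta^2+p_2\eta^4+p_3\eta^6$ be the polynomial determined by
\begin{equation}\label{jet}
P(1)=2,\qquad P'(1)=a,\qquad P''(1)=a^2 .
\end{equation}
Then $P(\eta)-\eta^a$ has a nondegenerate local minimum with positive value at
$\eta=1$. The function
\begin{equation}\label{speed}
S(\eta)=\eta^2\bigl(aP(\eta)-\eta P'(\eta)\bigr)\qquad\text{satisfies}\qquad
S(1)=S'(1)=a .
\end{equation}
It will be the speed of a bubble, and the inequality $S'(1)>0$ is the source of
the oscillation.

For $j=1,2,3$ and $y\in\Sigma$, rescaling and dominated convergence give
\begin{equation}\label{normal-moments}
\frac12\int|X'|^{2j-2}U_{\epsilon,y}^2=(A_j+o(1))\epsilon^{2j},\qquad A_j>0,
\end{equation}
because $2j-2<2a-2$. The same argument allows us to apply
$\epsilon\partial_\epsilon$ to this expansion. Define
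\begin{equation}\label{polynomial}
V=N\sum_{j=1}^3\frac{p_j}{A_j}\,x^{2a-4j}|X'|^{2j-2}
+(x^2+|X'|^2)^n\,\Pi(X_2,|X'|^2),
\end{equation}
where $\Pi$ is a polynomial. The exponents $2a-4j$ are the nonnegative integers
$n-6$, $n-10$ and $n-14$. Hence $V$ is an invariant polynomial.

Every invariant function is a function of $X_2$ and $|X'|^2$. The weight
$x^2+|X'|^2$ vanishes on $S^n$ only along $\mathcal C$. By the Weierstrass
theorem, the last term of \eqref{polynomial} can therefore approximate
uniformly any continuous invariant function which vanishes near $\mathcal C$.
Such functions are dense among the invariant functions in $L^{2n}$. We apply
Lemma~\ref{background} with $\sigma=\delta^3$, and choose $\Pi$ so that
$V\in\mathcal U$.

\begin{lemma}\label{polynomial-expansion}
Let $y\in\Sigma$ and $x=x(y)>0$, and let $\epsilon=\eta x^2$ with
$1/2\le\eta\le2$. Then $|V|\le C(\epsilon+d)^{a-2}$ and
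$\partial_\theta\Gamma_V=0$. As $x\to0$,
\begin{align*}
\epsilon\partial_\epsilon\Gamma_V&=Nx^{2a}\bigl(\eta P'(\eta)+o(1)\bigr),\\
\nabla x\cdot\nabla_y\Gamma_V
&=2Nx^{2a-1}\bigl(aP(\eta)-\eta P'(\eta)+o(1)\bigr).
\end{align*}
\end{lemma}

\begin{proof}
At a point $X\in S^n$ we have
$$
|X'|\le d,\qquad |x(X)-x(y)|\le Cd,\qquad |x(X)|+x(y)\le C(\epsilon+d)^{1/2}.
$$
This gives the bound on $V$. The last term of \eqref{polynomial} and its
gradient are $O((\epsilon+d)^{n-1})$. Dropping that term, and replacing $x(X)$
by $x(y)$ in the others, changes $V$ by $O((\epsilon+d)^{a-3/2})$. By
\eqref{moments}, it changes $\epsilon\partial_\epsilon\Gamma_V$ by
$O(\epsilon^{a+1/2})=O(x^{2a+1})$. The first expansion now follows from
\eqref{normal-moments}.

For the second, use \eqref{rotation} with a bounded $K$ such that
$K(y)=\nabla x(y)$. Then $K|X'|^2=0$ and $(Kx)(y)=1+o(1)$. Freezing $x$ and
$Kx$ at $y$ changes $KV$ by $O((\epsilon+d)^{a-2})$, hence $\Gamma_{KV}$ by
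$O(x^{2a})$. The main term is $Nx^{2a-1}\sum_j(2a-4j)p_j\eta^{2j}$, as claimed.
Finally, $\partial_\theta\Gamma_V=0$ because $V$ is invariant.
\end{proof}

\subsection{The reduced system}

Let $x_\pm$ and $\theta_\pm$ be the coordinates of the centers. Define
$\eta_\pm$, $\bar x$ and $\zeta$ by
$$
\epsilon_\pm=\eta_\pm x_\pm^2,\qquad x_\pm=\bar x\,e^{\mp\delta\zeta/(2a)},
$$
and put $a_0=a+\frac12+\frac1a$. Let $\Omega$ be given by
\begin{equation}\label{analytic-region}
\begin{gathered}
0<\bar x\le x_0,\qquad |z|\le\frac\pi2,\qquad |\zeta|\le1,\\
|\eta_\pm-1\mp\delta\sin z|\le\delta^{3/2},\qquad
\Bigl|\theta_\pm\mp\Bigl(\frac\pi2-a_0\delta\Bigr)\Bigr|\le\delta^2 .
\end{gathered}
\end{equation}
This set is admissible by Lemma~\ref{polynomial-expansion}. Write
$e_\pm=\eta_\pm-1\mp\delta\sin z$.

\begin{lemma}\label{reduced-system}
Let $x_0$ be sufficiently small, depending on $\delta$ and $V$. Under
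\eqref{bootstrap} one has $|\dot\theta_\pm|\le C\bar x^{n+2}$ and
\begin{align}
\dot{\bar x}&=-\frac{2aN}\mu\,\bar x^{n+1}\bigl[1+O(\delta)\bigr],
\label{ode-x}\\
\dot e_\pm&=-\frac{aN}\mu\,\bar x^{n-2}\bigl[e_\pm+O(\delta^2)\bigr],
\label{ode-e}\\
\dot z&=\frac{2N}{\mu_0}\,\delta^2\bar x^{n-2}
\Bigl[\bigl((a_0+\tfrac12)\sin z-\zeta\bigr)\cos z-a_0\sin z
+O(\delta^{1/2})\Bigr],\label{ode-z}\\
\dot\zeta&=\frac{4a^2N}\mu\,\bar x^n
\Bigl[\sin z-\Bigl(1+\frac1a\Bigr)\zeta+O(\delta^{1/2})\Bigr].\label{ode-zeta}
\end{align}
The constants in the four $O$ terms depend only on $n$.
\end{lemma}

\begin{proof}
Put $g_\pm=\nu v_z(y_\pm)/N$. Proposition~\ref{modulation} and
Lemma~\ref{polynomial-expansion} give
$|\dot\theta_\pm|\le C\epsilon^{a+2}\le C\bar x^{n+2}$ and
\begin{equation}\label{raw-system}
\begin{aligned}
\mu\dot\epsilon_\pm/\epsilon_\pm
&=-Nx_\pm^{n-2}\bigl(\eta_\pm P'(\eta_\pm)-a\eta_\pm^ag_\pm+o(1)\bigr),\\
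\mu\dot x_\pm/x_\pm&=-2Nx_\pm^n\bigl(S(\eta_\pm)+o(1)\bigr),\\
\mu_0\dot z&=N\sum_\pm\eta_\pm^ax_\pm^{n-2}\bigl(\partial_zg_\pm+o(1)\bigr).
\end{aligned}
\end{equation}
Choose $x_0$ so small that these $o(1)$ terms are at most $\delta^3$. Require
the same of $x_0^2$, and of the changes in $g_\pm$ and $\partial_zg_\pm$ when
$y_\pm$ is moved along its meridian to $\mathcal C$. From here on, constants
depend only on $n$. In particular, \eqref{background-close} bounds $\mu_0$
above and below by such constants.

On $\Omega$ we have
$\cos(z-\theta_\pm)=\pm\sin z+a_0\delta\cos z+O(\delta^2)$, and this may be
differentiated in $z$. So \eqref{on-circle} and \eqref{background-close} give
\begin{align*}
g_\pm&=1\pm\delta\sin z+O(\delta^2),\\
\partial_zg_\pm&=\pm\delta\cos z
+\delta^2\Bigl(\Bigl(1+\frac1a\Bigr)\sin z\cos z-a_0\sin z\Bigr)+O(\delta^3).
\end{align*}
Moreover,
$$
\eta_\pm^ax_\pm^{n-2}
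=\bar x^{n-2}\bigl(1\pm\delta(a\sin z-\zeta)+O(\delta^{3/2})\bigr).
$$
In the last line of \eqref{raw-system}, the terms of order $\delta$ cancel.
Those of order $\delta^2$ give \eqref{ode-z}.

By \eqref{speed} and $n=2a+2$, the second line of \eqref{raw-system} becomes
$$
\mu\frac{\dot x_\pm}{x_\pm}=-2aN\bar x^n
\Bigl(1\pm\delta\Bigl(\sin z-\Bigl(1+\frac1a\Bigr)\zeta\Bigr)
+O(\delta^{3/2})\Bigr).
$$
Since $\bar x^2=x_+x_-$ and $\delta\zeta=a\log(x_-/x_+)$, the sum and the
difference of these two equations give \eqref{ode-x} and \eqref{ode-zeta}.

Finally, \eqref{jet} gives
$$
\eta_\pm P'(\eta_\pm)-a\eta_\pm^ag_\pm
=a(\eta_\pm-g_\pm)+O(\delta^2)=ae_\pm+O(\delta^2).
$$
We have
$\dot e_\pm=\eta_\pm(\dot\epsilon_\pm/\epsilon_\pm-2\dot x_\pm/x_\pm)
\mp\delta\dot z\cos z$. The terms containing $\dot x_\pm$ and $\dot z$ are
$O(\delta^3\bar x^{n-2})$. This proves \eqref{ode-e}.
\end{proof}

\subsection{Nonconvergence}

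\begin{proof}[Proof of Theorem \ref{main-analytic}]
Start from $\bar x=x_0$, $z=1$, $\zeta=0$, $e_\pm=0$ and
$\theta_\pm=\pm(\pi/2-a_0\delta)$. We claim that the parameters cannot leave
$\Omega$ while $|b|\le\varrho$. By \eqref{ode-x}, $\bar x$ decreases and
$\int\bar x^{n+2}dt\le Cx_0^2$. So the total variation of $\theta_\pm$ is less
than $\delta^2$ if $x_0$ is small. By \eqref{ode-e}, $|e_\pm|$ decreases when it
equals $\delta^{3/2}$. At $z=\pm\pi/2$ the bracket in \eqref{ode-z} is
$\mp a_0+O(\delta^{1/2})$. At $\zeta=\pm1$ the bracket in \eqref{ode-zeta} has
the sign of $-\zeta$, because $|\sin z|\le1$. This proves the claim.

The retraction principle, applied to $b/\varrho$ in the closed unit ball of
$\mathbb R^3$, now gives a global prepared solution which satisfies
\eqref{bootstrap} for all time. By \eqref{ode-x},
$\bar x\asymp(1+t)^{-1/n}$. Hence $\epsilon_\pm\asymp t^{-2/n}$ for large $t$,
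and the centers converge to two distinct points $y_\pm^\infty$ of $\mathcal C$.

Next we show that $(z,\zeta)$ never enters the parallelogram
$$
\mathcal B=\bigl\{\max(|\zeta|,\,2|z-2\zeta|)\le\rho\bigr\}.
$$
On $\mathcal B$, the brackets in \eqref{ode-z} and \eqref{ode-zeta} are,
respectively,
$$
\frac12(z-2\zeta)+O(\rho^2+\delta^{1/2}),\qquad
\Bigl(1-\frac1a\Bigr)\zeta+(z-2\zeta)+O(\rho^2+\delta^{1/2}).
$$
Choose $\rho$, and then $\delta$, so that both errors are less than $\rho/10$.
On the sides $|\zeta|=\rho$, the function $|\zeta|$ has positive derivative,
because $1-1/a\ge5/6$. On the sides $|z-2\zeta|=\rho/2$,
$$
\frac d{dt}|z-2\zeta|\ge c\rho\,\delta^2\bar x^{n-2}-C\bar x^n>0
$$
for small $x_0$. At a first time of contact with $\mathcal B$, the solution
would thus have been in the interior of $\mathcal B$ slightly earlier. Since it
starts outside $\mathcal B$, there is no such time.

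Suppose now that $z(t)\to z_\infty$. Since $\int\bar x^n\,dt=\infty$, equation
\eqref{ode-zeta} gives
$$
\limsup_{t\to\infty}\Bigl|\zeta-\frac a{a+1}\sin z_\infty\Bigr|
=O(\delta^{1/2}).
$$
For large $t$ the bracket in \eqref{ode-z} therefore equals
$$
-\Bigl(a_0-\Bigl(a_0+\frac12-\frac a{a+1}\Bigr)\cos z_\infty\Bigr)\sin z_\infty
+O(\delta^{1/2}).
$$
The factor in the outer parentheses is at least
$\frac a{a+1}-\frac12>\frac13$. As $z$ is bounded and
$\int\bar x^{n-2}dt=\infty$, we must have $\sin z_\infty=O(\delta^{1/2})$. Then
both $z$ and $\zeta$ are $O(\delta^{1/2})$ for large $t$, with constants
depending only on $n$. For $\delta$ small in terms of $\rho$, this puts
$(z,\zeta)$ in $\mathcal B$, a contradiction. Hence $z(t)$ does not converge.

The limit measures of the normalized trajectory are, up to a common factor,
$$
v_z^{p+1}dv_g+n\mathfrak b\,(\delta_{y_+^\infty}+\delta_{y_-^\infty}),\qquad
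\liminf_{t\to\infty}z(t)\le z\le\limsup_{t\to\infty}z(t).
$$
The set $\{v_z(y_+^\infty),v_z(y_-^\infty)\}$ depends only on the isometry
class of this measure. By \eqref{on-circle} and \eqref{background-close}, the
first two derivatives of $z\mapsto v_z(y_+^\infty)$ never vanish together. So
this function is constant on no interval, and infinitely many isometry classes
occur.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main-diffusion}]
Let $u$ be the solution of \eqref{local-flow} just constructed. Since $V$ is
analytic and $v>0$, the function $v$ is analytic by elliptic regularity. For the
metric $\tilde g=v^{p-1}g$ one has
$v^{-p}L(v\psi)=-\Delta_{\tilde g}\psi+\psi$. Thus $\psi=u/v$ solves
$$
\psi^{p-1}\psi_t=\Delta_{\tilde g}\psi-\psi+\psi^p .
$$
Put $T=p/(p-1)$, $\tau=T(1-e^{-(p-1)t})$ and $\varphi=e^{-t}\psi$. Then
$\partial_\tau(\varphi^p)=\Delta_{\tilde g}\varphi-\varphi$, and
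$(T-\tau)^{-1/(p-1)}\varphi$ is a constant multiple of $u/v$. This function is
bounded in $H^1$ and has a continuum of weak limits.
\end{proof}

\end{document}
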